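\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfP}{\mathfrak{P}}

\title{The optimal constant in the $p$-adic analogue of Siegel's theorem}
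\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anscombe, Dittmann and Fehm proved that the $p$-Pythagoras numbers of number fields have a finite supremum $N_p$, by a compactness argument which gives no estimate.
We show that $N_p$ is the logarithm of the denominator of the Bernoulli number $B_{p-1}$, up to an error $O(\log p)$.
When this denominator exceeds a fixed power of $p$, which happens infinitely often, we determine $N_p$ exactly and show that it is attained by $\Q$.
We also give a single formula with $O(\log p)$ values of the Kochen operator which represents the totally $p$-integral elements of every number field.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Siegel \cite{Sie21}, four squares suffice to represent any totally positive element of any number field.
In the theory of formally $p$-adic fields \cite{PR84}, the role of squaring is played by the {\bf Kochen operator}
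\[
\gamma(X)=\frac1p\cdot\frac{X^p-X}{(X^p-X)^2-1},
\]
and the role of the totally positive elements of a field $F$ is played by the ring $R_p(F)$ of totally $p$-integral elements.
Each element of $R_p(F)$ has the form $\alpha/(1+p\beta)$, where $\alpha$ and $\beta$ are polynomials in values of $\gamma$.
The {\bf $p$-Pythagoras number} $\pi_p(F)$, introduced in \cite{ADF}, measures the number of variables, the degree and the height of the polynomials that are needed.
We recall its definition in Section~\ref{sub:def}.
The main result of that paper is the following.

\begin{theorem}[{Anscombe--Dittmann--Fehm \cite[Theorem 1.2]{ADF}}]\label{thm:ADF}
For every prime number $p$, the supremum $N_p$ of $\pi_p(F)$ over all number fields $F$ is finite.
\end{theorem}

Siegel's constant $4$ is optimal, and is attained by $\Q$.
In contrast, Theorem~\ref{thm:ADF} is proved with the compactness theorem and comes with no estimate.
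On the dependence on $p$, it is shown in \cite[\S2.3]{ADF} that $\pi_p(\Q)$ is unbounded.
We know of no earlier estimate from above for $N_p$, or even for $\pi_p(\Q)$.

Let $D_p$ be the product of the primes $\ell\neq p$ with $\ell-1\mid p-1$.
By the von Staudt--Clausen theorem, $pD_p$ is the denominator of $B_{p-1}$.
Put
\[
h_p:=\min\big\{\log\max(|a|,|b|)\;\big|\;a,b\in\Z,\ p\nmid b,\ D_p\mid b+pa\big\}.
\]
Here $b+pa\neq0$, and $(a,b)=(0,D_p)$ is allowed, so
\begin{equation}\label{eq:hp}
\log D_p-\log(p+1)\leq h_p\leq\log D_p.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every prime number $p$,
\[
\lceil h_p\rceil\;\leq\;\pi_p(\Q)\;\leq\;N_p\;\leq\;\max\big\{\lceil h_p\rceil,\ C\log p\big\}.
\]
In particular, both $N_p$ and $\pi_p(\Q)$ are equal to $\log(pD_p)+O(\log p)$.
\end{theorem}

Thus $N_p$ has average order of magnitude $\log p$, but is sometimes larger than any fixed power of $\log p$:

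\begin{corollary}\label{cor:growth}
There are absolute constants $c_1,c_2>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $N_p\leq\exp(c_2\log p/\log\log p)$ for all odd $p$.
\item[(ii)] $N_p=\pi_p(\Q)=\lceil h_p\rceil\geq\exp(c_1\log p/\log\log p)$ for infinitely many $p$.
\item[(iii)] $c_1x\leq\sum_{p\leq x}N_p\leq c_2x$ for all large $x$.
\end{enumerate}
\end{corollary}

The proof also gives a formula that is valid in all number fields at once.

\begin{theorem}\label{thm:formula}
There is an absolute constant $C$ with the following property.
For every odd prime $p$ there is $G\in\Z[X_1,\dots,X_n]$, with $n\leq C\log p$, degree at most $C\log p$, no constant term, and coefficients of absolute value at most $p^C$, such that for every number field $F$
\[
R_p(F)=\bigg\{\frac{G(\eta)}{D_p+pG(\eta')}\;\bigg|\;\eta,\eta'\in\gamma(F)^n,\ D_p+pG(\eta')\neq0\bigg\}.
\]
\end{theorem}

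We do not compute $C$.
For primes with $h_p<C\log p$, Theorem~\ref{thm:main} gives $N_p=O(\log p)$, but we have no matching lower bound in general; see Question~\ref{q:lower}.

The lower bound in Theorem~\ref{thm:main} sharpens the argument of \cite[\S2.3]{ADF}, and is proved in Section~\ref{sec:ppi}.
Two ideas in the upper bound are taken from \cite[\S4]{ADF}.
One is the use of two central simple algebras whose only common ramified prime is $p$, which builds on work of Poonen \cite{Poo09}, Koenigsmann \cite{Koe16} and Dittmann \cite{Dit18}.
The other is the use of a denominator to remove the primes above $p$ of local degree greater than one.

There are two new steps.
First, in Sections~\ref{sec:fractions} and~\ref{sec:nf} we treat $p$ and $x^p$ as indeterminates in order to obtain identities which do not depend on $p$, and we combine $O(\log p)$ of them by repeated squaring.
This controls the number of variables and the degree, but produces very large coefficients.
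Second, in Section~\ref{sec:integers} we write those coefficients as small polynomials in $O(\log p)$ elements of $\gamma(\Q)$, and find that $D_p$ is the only obstruction to doing so.
The results above are deduced in Section~\ref{sec:main}.

\section{The \texorpdfstring{$p$}{p}-Pythagoras number}\label{sec:ppi}

\subsection{Definitions}\label{sub:def}

We write $\wp(X)=X^p-X$ and $\psi(Z)=Z/(Z^2-1)$, so that $p\gamma=\psi\circ\wp$.
For a field $F$ of characteristic zero, $\gamma(F)$ is the set of values of $\gamma$ at the elements of $F$ which are not poles.
The ring $R_p(F)$ is the intersection of the valuation rings of $F$ with residue field $\F_p$ and maximal ideal generated by $p$.
It contains $\gamma(F)$.
If there is at least one such valuation ring, $F$ is {\bf formally $p$-adic}.
In that case $\gamma$ has no poles in $F$, and $0\notin1+pR_p(F)$.
For a number field $F$, these valuation rings are those of the primes $\mfP$ with $F_\mfP=\Q_p$.

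Let $g\in\Z_{(p)}[X_1,\dots,X_n]$, and write $g=G/b$ with $G$ an integer polynomial and $b\geq1$ minimal.
The {\bf height} of $g$ is the logarithmic height of its vector of coefficients, that is, the logarithm of the maximum of $b$ and the absolute values of the coefficients of $G$.
(See Remark~\ref{rem:height} for other conventions.)
For $t=\pm p$ let
\[
R_{g,t}(F):=\bigg\{\frac{g(\eta)}{1+tg(\eta')}\;\bigg|\;\eta,\eta'\in\big(\tfrac pt\gamma(F)\big)^n,\ 1+tg(\eta')\neq0\bigg\}.
\]
Following \cite[\S2.2]{ADF}, $\pi_p(F)$ is the least $n$ with the following property.
For each $r\in R_p(F)$ there are $t=\pm p$ and $g\in\Z_{(p)}[X_1,\dots,X_n]$, of degree and height at most $n$, such that $r$ is a root of a monic polynomial of degree at most $n$ whose other coefficients lie in $R_{g,t}(F)$.

Since $h_2=0$, the case $p=2$ of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:ADF}.
{\em From now on $p$ is odd.}
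Implied constants never depend on $p$ or on $F$.
The {\bf length} of an integer polynomial is the sum of the absolute values of its coefficients.

\subsection{The Kochen operator on local fields}

\begin{lemma}\label{lem:isometry}
The map $x\mapsto\gamma(px)$ is an isometry of $\Z_p$ onto itself.
For a prime $\ell\neq p$, the map $\gamma$ is an isometry of $\ell\Z_\ell$ onto itself.
\end{lemma}
\begin{proof}
We have $\gamma(pX)=X+pf(X)/(1+pf'(X))$ with $f,f'\in\Z[X]$, and $p\gamma(X)\in X+X^2\Z[[X]]$.
Hence both maps preserve distances.
An isometry of a compact metric space into itself is surjective.
\end{proof}

\begin{lemma}[{cf.~\cite[\S2.4]{ADF}}]\label{lem:bad}
If $(L,v)$ is a proper finite extension of $\Q_p$, there is $\eta\in\gamma(L)$ with $v(\eta)\leq-v(p)/2$.
\end{lemma}
\begin{proof}
If $L/\Q_p$ is ramified, evaluate $\gamma$ at a uniformizer.
Otherwise evaluate it at a unit which is not a pole and whose residue is not in $\F_p$.
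\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prp:lower}
Let $F$ be a number field which has a prime with residue field $\F_\ell$ for each prime $\ell\mid D_p$, for example $F=\Q$.
Then $\pi_p(F)\geq\lceil h_p\rceil$.
\end{proposition}
\begin{proof}
We have $1/D_p\in R_p(F)$.
Suppose that $1/D_p$ is a root of a monic polynomial whose other coefficients lie in $R_{g,t}(F)$.
Write $g=G/b$ as above, so that $p\nmid b$, and put $a=G(0)$.

Let $\ell\mid D_p$, and let $\mfq$ be a prime of $F$ with residue field $\F_\ell$.
As $\wp$ vanishes on $\F_\ell$, we have $v_\mfq(\wp(x))\neq0$ for all $x\in F$, and so $v_\mfq(\gamma(x))>0$.
The elements of $R_{g,t}(F)$ have the form $G(\eta)/(b+tG(\eta'))$, with denominator congruent to $b+ta$ modulo $\mfq$.
They are not all integral at $\mfq$, because $1/D_p$ is not.
Hence $\ell\mid b+ta$.
Therefore $D_p\mid b\pm pa$, and the height of $g$ is at least $h_p$.
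\end{proof}

\section{Kochen fractions}\label{sec:fractions}

In this section and the next we allow large coefficients.
Put $\Omega=(16p)^p$.
A {\bf Kochen fraction of size at most $n$} is a pair $(P,Q)$ of integer polynomials in $k\leq n$ variables, of degree at most $n$ and length at most $\Omega^n$, such that $Q\equiv1\pmod p$ as a polynomial.
It {\bf represents} $z\in F$ if $z=P(\eta)/Q(\eta)$ for some $\eta\in\gamma(F)^k$ with $Q(\eta)\neq0$.
We then also say that $z$ has {\bf size at most $n$} in $F$.
Such a $z$ lies in $R_p(F)$.

The elements of $\gamma(F)$ have size $O(1)$.
So do the rational numbers $a/b$ with $p\nmid b$ and $|a|,|b|\leq\Omega$, as one sees on multiplying $a$ and $b$ by an inverse of $b$ modulo $p$.

\begin{lemma}\label{lem:compose}
Let $f,f'\in\Z[Z_1,\dots,Z_r]$ have length at most $\Omega^{d'}$ and degree at most $d\geq1$ in each variable, with $f'\equiv1\pmod p$.
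Let $(P_i,Q_i)$ be Kochen fractions of sizes at most $n_i$.
There is a Kochen fraction of size at most $d'+d\sum_in_i$ which represents $f(z)/f'(z)$ whenever each $(P_i,Q_i)$ represents $z_i$ and $f'(z)\neq0$.
\end{lemma}
\begin{proof}
Use disjoint sets of variables, substitute $P_i/Q_i$ for $Z_i$ in $f$ and $f'$, and multiply both by $\prod_iQ_i^d$.
\end{proof}

We now make the Kochen operator independent of $p$.
Let $T$ and $S$ be indeterminates, which stand for $p$ and $p^{p-2}$.
Define
\begin{gather*}
\Gamma(U,V):=\frac{\psi(V-U)}{T},\qquad
\Gamma'(U,V):=\Gamma(TU,T^2SV)=\frac{A}{1-T^2A^2},\\
\mcE(U,V):=\frac1{(1-(V-U)^2)(1-T^2A^2)},
\end{gather*}
where $A=U-TSV$.
At $(T,S,U,V)=(p,p^{p-2},x,x^p)$ these take the values $\gamma(x)$, $\gamma(px)$ and
\[
\varepsilon(x):=\frac{1}{(1-\wp(x)^2)(1-\wp(px)^2)}.
\]

\begin{lemma}\label{lem:val}
Let $w$ be a valuation, with ring $\mcO$, on a field containing $\Q(T,S)$, such that $w(T)>0$ and $w(S)\geq0$.
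Let $U,V$ be non-zero elements of this field.
\begin{enumerate}
\item[(a)] If $\Gamma(U,V)\in\mcO$, then $w(V-U)\geq w(T)$ or $w(V-U)\leq-w(T)$.
\item[(b)] If $\Gamma(U,V),\Gamma(U^{-1},V^{-1})\in\mcO$ and $w(U)=0$, then $w(V)=0$.
\item[(c)] If $\Gamma(U,V),\Gamma'(U,V)\in\mcO$, then $U\mcE(U,V)\in\mcO$.
Moreover $\mcE(U,V)\in1+T\mcO$ if $U,V\in\mcO$, and $\mcE(U,V)\in T\mcO$ otherwise.
\item[(d)] Suppose that $\Gamma(U,V),\Gamma(U^{-1},V^{-1})\in\mcO$.
Then $U$ is a unit of $\mcO$ if and only if $\Gamma'(U^k,V^k)$ is a unit for all $k\in\{\pm1,\pm2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $w(\psi(Z))=|w(Z)|$ if $w(Z)\neq0$, and $w(\psi(Z))\leq0$ otherwise.

(b) After inverting $U$ and $V$ if necessary, $V\in\mcO$.
Then $V-U\in T\mcO$ by (a).

(c) Put $Z=V-U$.
By (a), the factor $(1-Z^2)^{-1}$ of $\mcE(U,V)$ lies in $1+T\mcO$ if $Z\in\mcO$, and in $T\mcO$ otherwise.
By (a) for the pair $(TU,T^2SV)$, the factor $(1-T^2A^2)^{-1}$ lies in $1+T\mcO$ if $A\in\mcO$, and in $T\mcO$ otherwise.
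The identity
\[
(1-TS)U=A+TSZ
\]
shows that $U,V\in\mcO$ if and only if $Z,A\in\mcO$.
It also shows that $U\mcE(U,V)\in\mcO$, since $A/(1-T^2A^2)$ and $Z/(1-Z^2)$ lie in $\mcO$.

(d) Put $A_k=U^k-TSV^k$.
If $U$ is a unit then so is $V$, by (b), and hence so are $A_k$ and $\Gamma'(U^k,V^k)$.
Conversely, if $\Gamma'(U^k,V^k)$ is a unit then $w(A_k)\in\{0,-2w(T)\}$.
By symmetry assume $V\in\mcO$.
If $w(U)>0$ then $w(A_1)>0$, which is excluded.
If $w(U)<0$ then $w(A_1)=w(U)$ and $w(A_2)=2w(U)$, and these cannot both equal $-2w(T)$.
\end{proof}

It is classical that $R_p(F)$ is a Pr\"ufer domain, see \cite[\S6]{PR84}.
The next lemma is a version of this fact which is uniform in $p$.

\begin{lemma}\label{lem:pruefer}
There are five integer polynomials in $26$ variables, independent of $p$, with the following property.
If $F$ is formally $p$-adic and $x\in F\setminus\{0,-1\}$, there is $\eta\in\gamma(F)^{24}$ such that their values $a,a',b,b',c$ at $(p,p^{p-2},\eta)$ satisfy
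\[
ax=a',\qquad b=b'x,\qquad a+b=1+pc.
\]
\end{lemma}
\begin{proof}
In $K=\Q(T,S,X,Y,Y')$ consider the three pairs
\[
(U,V)=(X,Y),\quad(X+1,Y'),\quad\big(X/(X+1),\,Y/Y'\big).
\]
Let $B$ be the ring generated by $T$, $S$ and the $24$ elements $\Gamma(U^k,V^k)$, $\Gamma'(U^k,V^k)$, for these pairs and $k\in\{\pm1,\pm2\}$.
We claim that $X\in B_\mfm$ or $X^{-1}\in B_\mfm$ for each maximal ideal $\mfm$ of $B$ containing $T$.

Choose a valuation of $K$ dominating $B_\mfm$.
For at least one of the three pairs, $U$ is a unit for this valuation; fix such a pair.
The criterion in Lemma~\ref{lem:val}(d) depends only on $\mfm$.
So $U$ is a unit for {\em every} valuation of $K$ dominating $B_\mfm$, and by Lemma~\ref{lem:val}(b) so is $V$.
Hence $U$ and $V$ are integral over $B_\mfm$, and $B'=B_\mfm[U,V]$ is a finite $B_\mfm$-module.
The identities
\[
U-TSV=\Gamma'(U,V)(1-T^2A^2),\qquad V-U=T\,\Gamma(U,V)\big((V-U)^2-1\big)
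\]
give $V\equiv U\equiv\Gamma'(U,V)$ modulo $TB'$.
Thus $B'=B_\mfm+TB'$, and $B'=B_\mfm$ by Nakayama's lemma.
It follows that $U$ is a unit of $B_\mfm$.
For the first two pairs this gives $X\in B_\mfm$, and for the third it gives $X^{-1}=U^{-1}-1\in B_\mfm$.

By the claim, the ideals $\{a\in B\mid aX\in B\}$, $\{b\in B\mid b/X\in B\}$ and $TB$ together generate $B$.
This gives the three identities in $B$, with $X,T$ in place of $x,p$.
Now specialize $(T,S,X,Y,Y')$ to $(p,p^{p-2},x,x^p,(x+1)^p)$.
The $24$ generators are defined at this point, and their values lie in $\gamma(F)$.
\end{proof}

The following criterion is our substitute for the compactness argument of \cite[\S3]{ADF}.

\begin{proposition}\label{prp:criterion}
Let $g_1,\dots,g_l,z\in\Q(T,S,X_1,\dots,X_k)$.
Assume that $w(z)\geq0$ for every valuation $w$ of this field with $w(T)>0$, $w(S)\geq0$ and $w(g_i)\geq0$ for all $i$.
Then there is a constant $C$, depending only on these rational functions, with the following property.

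Let $F$ be formally $p$-adic, and let $g_1,\dots,g_l,z$ be defined at a point $(p,p^{p-2},x_1,\dots,x_k)$ of $F^{k+2}$.
If the values of the $g_i$ there have size at most $n\geq1$, then the value of $z$ has size at most $Cn$.
\end{proposition}
\begin{proof}
We may assume $z\neq0$.
Let $B=\Z[T,S,g_1,\dots,g_l]$.
If $T$ and $z^{-1}$ generated a proper ideal of $B[z^{-1}]$, Chevalley's extension theorem would give a valuation contradicting the assumption.
Hence there is an equation
\begin{equation}\label{eq:integral}
qz^d+\lambda_1z^{d-1}+\dots+\lambda_d=0,\qquad d\geq1,\quad q\in1+TB,\quad\lambda_i\in B.
\end{equation}
Evaluate it at the given point, keeping the same notation for the values.
We may assume $z\notin\{0,-1\}$.
Let $a,a',b,b',c$ be given by Lemma~\ref{lem:pruefer} for $x=z$.
Multiplying \eqref{eq:integral} by $(b')^{d-1}$ gives
\[
qb^{d-1}z=-\sum_{i=1}^d\lambda_ib^{d-i}(b')^{i-1}.
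\]
Together with $az=a'$, this expresses $q(1+pc)^{d-1}z=q(a+b)^{d-1}z$ as a fixed integer polynomial in $p$, $p^{p-2}$, the $g_i$ and $24$ elements of $\gamma(F)$.
The factor $q(1+pc)^{d-1}$ is also such a polynomial, and is congruent to $1$ modulo $p$.
Its value lies in $1+pR_p(F)$, so it is non-zero.
Lemma~\ref{lem:compose} finishes the proof.
\end{proof}

We apply Proposition~\ref{prp:criterion} only to a fixed finite list of rational functions, so the resulting constants are absolute.

\section{Kochen fractions over number fields}\label{sec:nf}

Put $m=(p-1)/2$.
The element $\varepsilon(x)$ acts as a cut-off at the primes where $x$ is not integral.
With its help we can express cheaply that $x-1$ divides $x^m-1$.

\begin{lemma}\label{lem:chain}
If $F$ is formally $p$-adic and $x\in F$, there are $\Delta,W\in F$ of size $O(\log p)$ with
\[
(\varepsilon(x)+p\Delta)(x^m-1)=(x-1)W.
\]
\end{lemma}
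\begin{proof}
For every $y\in F$, the elements
\[
\varepsilon(y),\qquad y\varepsilon(y),\qquad\delta(y):=\varepsilon(y)(\varepsilon(y^2)-1)/p
\]
have size $O(1)$.
This follows from Proposition~\ref{prp:criterion}, with the $g_i$ taken to be $\Gamma(X^j,Y^j)$ and $\Gamma'(X^j,Y^j)$ for $j=1,2$.
Its assumption holds by Lemma~\ref{lem:val}(c).

Let $k=\lfloor\log_2p\rfloor$, $x_j=x^{2^j}$, $\varepsilon_j=\varepsilon(x_j)$ and $\Pi=\varepsilon_0\cdots\varepsilon_k$.
Writing $i_j$ for the binary digits of $i$, put
\[
\Delta=\sum_{j=0}^{k-1}\varepsilon_0\cdots\varepsilon_{j-1}\delta(x_j),\qquad
W=\sum_{i=0}^{m-1}\prod_{j=0}^kx_j^{i_j}\varepsilon_j.
\]
Then $\Pi=\varepsilon(x)+p\Delta$ and $W=\Pi\cdot(1+x+\dots+x^{m-1})$, which gives the identity.
Both $\Delta$ and $W$ are multilinear polynomials of length at most $p$ in $O(\log p)$ elements of size $O(1)$.
Now apply Lemma~\ref{lem:compose}.
\end{proof}

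For the next two statements, $u$ is a quadratic non-residue modulo $p$ with $0<u<16p$.

\begin{lemma}\label{lem:binary}
If $F$ is formally $p$-adic and $x\in F^\times$, then $1/(x^2-u)$ has size $O(\log p)$.
\end{lemma}
\begin{proof}
Take indeterminates $X,U,Z,\kappa,\Delta$, and put
\[
V=X^2/U,\qquad Y=(T\kappa-1)XZ,\qquad W=\big(\mcE(V,VZ^2)+T\Delta\big)\frac{Z-1}{V-1}.
\]
We apply Proposition~\ref{prp:criterion} to $z=1/(X^2-U)$ and the list
\[
\tfrac12,\quad U^{\pm1},\quad\kappa,\quad\Delta,\quad W,\quad\Gamma(X,Y),\quad\Gamma(V,VZ^2),\quad\Gamma(V^{-1},V^{-1}Z^{-2}),\quad\Gamma'(V,VZ^2).
\]
Let $w$ be a valuation as in that proposition, and suppose that $w(X^2-U)>0$.
Then $X$ is a unit and $V$ has residue $1$.
By Lemma~\ref{lem:val}(b) and (c), $\mcE(V,VZ^2)+T\Delta$ is a unit.
As $w(W)\geq0$, it follows that $Z$ has residue $1$.
Then $Y-X$ has the same residue as the unit $-2X$, contrary to Lemma~\ref{lem:val}(a).
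So the assumption of the proposition holds.

Let $v=x^2/u$, and note that $v\neq1$ since $F$ is formally $p$-adic.
Specialize $(X,U,Z,\kappa)$ to $(x,u,v^m,(u^m+1)/p)$, and $\Delta$ to the element which Lemma~\ref{lem:chain} attaches to $v$.
By Euler's criterion $(u^m+1)/p$ is an integer, and it is at most $\Omega$.
The values of $Y$ and $VZ^2$ are $x^p$ and $v^p$, and the value of $W$ is the one in Lemma~\ref{lem:chain}.
So all members of the list have values of size $O(\log p)$.
\end{proof}

\begin{proposition}\label{prp:norm}
In the rational function field $\Q(x_1,x_2,x_3)$, the element
\[
\varphi_u:=\big(1-ux_1^2-px_2^2+upx_3^2\big)^{-1}
\]
has size $O(\log p)$.
\end{proposition}
\begin{proof}
The field is formally $p$-adic, as it embeds in $\Q_p$.
Take indeterminates $U,X_1,X_2,X_3$, put $X_0=1$, and let
\[
N_1=X_0^2-UX_1^2,\qquad N_2=X_2^2-UX_3^2.
\]
For each of the four ratios $R=X_i/X_j$, with $i\in\{0,1\}$ and $j\in\{2,3\}$, take a further indeterminate $Y_R$.
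We apply Proposition~\ref{prp:criterion} to $z=1/(N_1-TN_2)$ and the list consisting of $U$, $X_1^2/N_1$, $X_3^2/N_2$ and all
\[
\Gamma(R,Y_R),\qquad\Gamma\Big(\frac{R^2}{T},\frac{Y_R^2}{T^2S}\Big),\qquad\Gamma\Big(\frac{T}{R^2},\frac{T^2S}{Y_R^2}\Big).
\]

Let $w$ be a valuation as in that proposition.
Since $U$ and $1/((X_0/X_1)^2-U)$ are integral, $w(N_1)=2\min\{w(X_0),w(X_1)\}\leq0$.
Likewise $w(N_2)=2\min\{w(X_2),w(X_3)\}$.
Suppose that $w(N_1-TN_2)>0$.
Then $w(N_1)=w(TN_2)$, so $2w(R)=w(T)$ for one of the ratios $R$.
By Lemma~\ref{lem:val}(b), $2w(Y_R)=w(T^2S)\geq2w(T)$.
Hence $w(Y_R-R)=w(R)$ lies strictly between $0$ and $w(T)$, contrary to Lemma~\ref{lem:val}(a).

Specialize $U$ to $u$, $X_i$ to $x_i$, and $Y_R$ to the $p$-th power of the value of $R$.
The first three members of the list have values of size $O(\log p)$ by Lemma~\ref{lem:binary}, and the others have values in the image of $\gamma$.
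\end{proof}

For a number field $F$ let
\[
\mfo(F):=\{r\in F\mid v_\mfP(r)\geq v_\mfP(p)\text{ for all primes }\mfP\mid p\}.
\]

\begin{proposition}\label{prp:semilocal}
There is a Kochen fraction of size $O(\log p)$ which represents every element of $\mfo(F)$, for every number field $F$.
\end{proposition}
\begin{proof}
Choose a non-residue $u_1$ modulo $p$ with $0<u_1<8p$ and $u_1\equiv1\pmod8$, and put $u_2=u_1+8p$.
Then $p,u_1,u_2$ are pairwise coprime.
Let $q_i$ be the quadratic form $\langle u_i,p,-u_ip\rangle$, so that $\varphi_{u_i}=1/(1-q_i)$.
Fix a Kochen fraction $(P_i,Q_i)$ representing $\varphi_{u_i}$ as in Proposition~\ref{prp:norm}.

This representation can be specialized at all points of a dense Zariski open subset of $\mathbb{A}^3$.
For $c\in F^\times$ the quadric $q_i=c$ is smooth and geometrically irreducible, and if it has an $F$-point then its $F$-points are dense.
All but finitely many of these quadrics meet the open subset.
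Hence $(P_i,Q_i)$ represents all but finitely many of those $z\in F\setminus\{0,1\}$ for which $q_i$ represents $1-z^{-1}$ over $F$.

The form $q_i$ is isotropic at every place not dividing $pu_i$.
Indeed, $u_i$ is a square in $\mathbb{R}$ and in $\Q_2$, and at the other such places $q_i$ is a unimodular ternary form.
By the Hasse--Minkowski theorem, $q_i$ therefore represents $1-z^{-1}$ provided that
\begin{enumerate}
\item[(i)] $z\equiv(1-u_i)^{-1}$ modulo every prime dividing $p$, and
\item[(ii)] $z$ is sufficiently close to $(1-p)^{-1}$ at every prime dividing $u_i$.
\end{enumerate}
For then $1-z^{-1}$ is locally $u_i$ times a square at the primes in (i), and $p$ times a square at the primes in (ii).

Let $r\in\mfo(F)$ and put $s=(1-u_1)^{-1}+(1-u_2)^{-1}\in\Z_{(p)}$.
By weak approximation there are infinitely many $z_1\in F$ which satisfy (i) and (ii) for $i=1$, and are so close to $r+s-(1-p)^{-1}$ at the primes dividing $u_2$ that $z_2=r+s-z_1$ satisfies (ii) for $i=2$.
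Condition (i) for $z_2$ is automatic.
Thus $r=z_1+z_2-s$, where we may assume that $(P_i,Q_i)$ represents $z_i$.
Apply Lemma~\ref{lem:compose}.
\end{proof}

\begin{theorem}\label{thm:fraction}
There is a Kochen fraction of size $O(\log p)$ which represents every element of $R_p(F)$, for every number field $F$.
\end{theorem}
\begin{proof}
We argue as in \cite[\S4]{ADF}.
Call a prime $\mfP\mid p$ of $F$ good if $F_\mfP=\Q_p$, and bad otherwise.
Let $r\in R_p(F)$.
By Lemmas~\ref{lem:isometry} and~\ref{lem:bad} and weak approximation, there are $\eta_1,\eta_2\in\gamma(F)$ with $v_\mfP(r-\eta_1)\geq v_\mfP(p)$ at all good primes and $v_\mfP(\eta_2)\leq-v_\mfP(p)/2$ at all bad primes.

At a bad prime, $-1/(p\eta_2^4)$ has valuation at least $v_\mfP(p)$.
So we can choose $z'\in\mfo(F)$ such that $1+p\eta_2^4z'$ is non-zero and as small as we like at all bad primes.
For a suitable choice, $z:=(r-\eta_1)(1+p\eta_2^4z')$ lies in $\mfo(F)$.
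Then
\[
r=\eta_1+\frac{z}{1+p\eta_2^4z'},
\]
and the theorem follows from Proposition~\ref{prp:semilocal} and Lemma~\ref{lem:compose}.
\end{proof}

\begin{remark}
Only Lemma~\ref{lem:chain} uses an unbounded number of variables.
If we take $\Pi=\varepsilon(x)^m$ there, then $\Delta$ and $W$ become polynomials of degree at most $m$ in $\varepsilon(x)$, $x\varepsilon(x)$ and $\varepsilon(x)(\varepsilon(x)-1)/p$, all of size $O(1)$.
So the elements of $R_p(F)$, for all number fields $F$, are also represented by one Kochen fraction of degree $O(p)$ whose number of variables is bounded independently of $p$.
\end{remark}

\section{Integers as polynomials in values of the Kochen operator}\label{sec:integers}

The coefficients in Theorem~\ref{thm:fraction} involve numbers such as $p^{p-2}$, which are far too large for Theorem~\ref{thm:main}.
We now show how to trade them for $O(\log p)$ further variables.

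Call an integer polynomial {\bf $n$-small} if it has at most $n$ variables, degree at most $n$, length at most $2^n$, and no constant term.
For $\eta=A/B\in\Q$ in lowest terms, with $B>0$, we write $H(\eta)=\max(|A|,B)$.

\begin{lemma}\label{lem:ratio}
There are absolute constants $p_0$ and $C$ such that for $p\geq p_0$ every integer $x\geq2$ can be written as $f_1(\eta)/f_0(\eta)$, where $f_0,f_1$ are integer polynomials of degree and length at most $C$,
\[
\eta=\big(\gamma(x),\gamma(x^2),\gamma(x^3),\gamma(2),\gamma(4),\gamma(8)\big),\qquad\text{and}\qquad f_0(\eta)\neq0.
\]
\end{lemma}
\begin{proof}
In $\Q(X,Y)$ put $Z_k=Y^k-X^k$.
Then $\Q(X,Y)=\Q(Z_1,Z_2)$ is a biquadratic extension of $\Q(\psi(Z_1),\psi(Z_2))$, whose Galois group is generated by the substitutions $Z_i\mapsto-1/Z_i$ for $i=1,2$.
We have $4Z_3=3Z_2^2Z_1^{-1}+Z_1^3$.
A non-trivial element of the group sends $Z_3$ to a different Laurent polynomial in $Z_1,Z_2$, and $-1/Z_3$ is not a Laurent polynomial.
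So no such element fixes $\psi(Z_3)$.
Hence $X=F_1(\Psi)/F_0(\Psi)$ for integer polynomials $F_0,F_1$, where $\Psi=(\psi(Z_1),\psi(Z_2),\psi(Z_3))$.

Let $\Theta\in\Z[X,Y]$ be the numerator of $F_0(\Psi)$.
There are only finitely many $x$ with $\Theta(x,Y)=0$, and these we write as $x/1$.
For all other integers $x\geq2$, the roots of $\Theta(x,Y)$ have absolute value at most $x^{O(1)}$, so $\Theta(x,x^p)\neq0$ if $p_0$ is large.
Specializing $(X,Y)$ to $(x,x^p)$ then writes $x$ as a fixed rational function of $p\gamma(x)$, $p\gamma(x^2)$ and $p\gamma(x^3)$.

It remains to write $p$ as a fixed rational function of $\gamma(2),\gamma(4),\gamma(8)$.
Consider
\begin{align*}
f&=\frac{\psi(Y-2)}{\psi(Y^2-4)}=\frac{(Y^2-3)(Y^2-5)}{(Y-1)(Y-3)(Y+2)},\\
f'&=\frac{\psi(Y-2)}{\psi(Y^3-8)}=\frac{(Y^3-7)(Y^3-9)}{(Y-1)(Y-3)(Y^2+2Y+4)}.
\end{align*}
The rational place $Y=-2$ is a simple pole of $f$, and it is the only pole of $f$ which is not a pole of $f'$.
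So it is unramified over $\Q(f,f')$ and is the only place above its restriction to that field.
Hence $\Q(f,f')=\Q(Y)$, and $\psi(Y-2)$ is a rational function of $f$ and $f'$.
This identity can be evaluated at all but finitely many values of $Y$.
At $Y=2^p$ it expresses $p\gamma(2)$ in terms of $\gamma(2)/\gamma(4)$ and $\gamma(2)/\gamma(8)$.
\end{proof}

The next lemma shows that the congruences in Proposition~\ref{prp:lower} are the only ones that matter.

\begin{lemma}\label{lem:congruence}
There is a multilinear $O(\log p)$-small polynomial $g_0$ with the following property.
For all $r\in D_p\Z$ and every integer $M\geq1$ there are integers $0\leq x_i\leq M^{4p+1}$ with
\[
v_\ell\big(g_0(\gamma(x_1),\gamma(x_2),\dots)-r\big)\geq v_\ell(M)\qquad\text{for all primes }\ell\mid M.
\]
\end{lemma}
\begin{proof}
Let $k=\lceil6\log_2(2p)\rceil$ and
\[
g_0=X_0+\sum_{i=1}^k2^{i-1}X_i+Y_1Y_2+Y_3Y_4+Y_5Y_6.
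\]
For each prime $\ell$ we first solve $g_0=r$ in elements of $\gamma(\Z_\ell)$.
Variables which are not mentioned are set equal to $\gamma(0)=0$.
If $\ell=p$ or $\ell\mid D_p$, we can take $X_0=r$ by Lemma~\ref{lem:isometry}.
So let $\ell\nmid pD_p$.

Suppose that $e:=v_\ell(\wp(x)^2-1)>0$ for some integer $0\leq x<\ell$.
Then $e<2p$ and $v_\ell(\gamma(x))=-e$.
Take $Y_1=\gamma(x)$ and $Y_2=r/Y_1\in\ell\Z_\ell$, again using Lemma~\ref{lem:isometry}.

Otherwise $\gamma$ induces a map $\F_\ell\to\F_\ell$, with image $\mcA$ say.
It is enough to solve $g_0=r$ modulo $\ell$ with $X_0=0$, since we can then correct the error using $X_0\in\ell\Z_\ell$.
The set $\mcA$ contains $0$, and it contains a non-zero element because $\ell-1\nmid p-1$.
So if $\ell\leq2^k$, the sum $\sum_i2^{i-1}X_i$ takes every value in $\F_\ell$ on $\mcA^k$.
If $\ell>2^k$, we use that $|\mcA|\geq\ell/(2p)>\ell^{5/6}$.
For a non-trivial additive character $\chi$ of $\F_\ell$, the Cauchy--Schwarz inequality gives the standard bound $|\sum_{a,b\in\mcA}\chi(ab)|\leq|\mcA|\sqrt\ell$.
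So $Y_1Y_2+Y_3Y_4+Y_5Y_6=r$ has at least $|\mcA|^6/\ell-|\mcA|^3\ell^{3/2}>0$ solutions in $\mcA^6$.

In each of these solutions, all arguments $x$ of $\gamma$ have $v_\ell(\wp(x)^2-1)=0$, except for at most one, for which this valuation is less than $2p$.
Since
\[
\psi(Z)-\psi(Z')=\frac{(Z'-Z)(1+ZZ')}{(Z^2-1)(Z'^2-1)},
\]
changing the arguments by multiples of $\ell^{v_\ell(M)+4p}$ changes the value of $g_0$ by a multiple of $\ell^{v_\ell(M)}$.
The Chinese remainder theorem now gives the integers $x_i$.
\end{proof}

Let $E\in\Q^\times$ and $R>0$.
We say that a tuple $\xi$ of at most $n$ elements of $\gamma(\Q)$ {\bf covers $(E,R)$ at cost $n$} if, for each integer $r$ with $|r|\leq R$, there is an $n$-small polynomial $G_r$ with $G_r(\xi)=Er$.

\begin{lemma}\label{lem:extend}
Suppose that $\xi$ covers $(E,R)$ at cost $n$.
Let $\eta\in\gamma(\Q)$ have denominator $B$, and suppose that $H(\eta)\leq R$.
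Then $(\xi,\eta)$ covers $(E/B,\,RH(\eta)/2)$ at cost $n+1$.
\end{lemma}
\begin{proof}
Write $\eta=A/B$ and $H=H(\eta)$, and let $|r|\leq RH/2$.
We claim that $r=Br_0+Ar_1$ with $|r_0|,|r_1|\leq R$.
If $H=|A|$, choose $|r_0|\leq H/2$ with $Br_0\equiv r\pmod A$.
Then $|r_1|\leq R/2+B/2\leq R$.
The case $H=B$ is symmetric.
Now $Er/B=G_{r_0}(\xi)+\eta G_{r_1}(\xi)$.
\end{proof}

\begin{lemma}\label{lem:large}
If $q\geq4$ is a power of $2$, there is $\eta\in\gamma(\Q)$ with
\[
2q^p\leq H(\eta)\leq q^{4p}\qquad\text{and}\qquad\eta\geq\frac{q}{p^22^{p+1}}.
\]
\end{lemma}
\begin{proof}
Let $\theta\in(1,3/2)$ be the real number with $\wp(\theta)=1$, and let $a$ be the least odd integer greater than $\theta q$.
Put $y=\wp(a/q)$ and $\eta=\gamma(a/q)$.
Then $\theta<a/q\leq\theta+2/q<2$, so $1<y<2^p$ and $y-1\leq p2^p/q$.
The last inequality of the lemma follows, as $\eta\geq1/(2p(y-1))$.

We have $y=N/q^p$ with $N$ odd, so $p\eta=Nq^p/(N^2-q^{2p})$ is in lowest terms.
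Thus $q^{2p}/p\leq H(\eta)\leq p(2q)^{2p}$, which implies the other two inequalities.
\end{proof}

\begin{proposition}\label{prp:integers}
For every $C_1>0$ there is $C_2$, independent of $p$, with the following property.
Let $c\in D_p\Z$ with $|c|\leq\exp(p^{C_1})$.
Then there are $n\leq C_2\log p$, a tuple $\xi\in\gamma(\Q)^n$ and an integer $E\equiv c\pmod p$ such that each of the numbers
\begin{equation}\label{eq:targets}
(E-c)/p\qquad\text{and}\qquad Er\quad\big(r\in\Z,\ |r|\leq\exp(p^{C_1})\big)
\end{equation}
is the value at $\xi$ of an $n$-small polynomial.
\end{proposition}
\begin{proof}
In this proof, implied constants may depend on $C_1$.
Call $\eta\in\Q$ moderate if $\log H(\eta)\leq p^{O(1)}$.
For example $D_p$ is moderate, and so is the value of $\gamma$ at a moderate number.

{\em Step 1: some tuple covers $(E_0,2^{8p})$ at cost $O(\log p)$, with $E_0\in\Q^\times$ moderate.}
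Let $k$ be minimal with $2^k>8p$.
For $0\leq j<k$, Lemma~\ref{lem:ratio} gives $e_j\in\Q^\times$ such that $e_j$ and $2^{2^j}e_j$ are integer polynomials, of bounded degree and length, in six moderate elements of $\gamma(\Q)$.
For $p<p_0$ this is trivial, with $e_j=1$.
Put $E_0=\gamma(2)e_0\cdots e_{k-1}$.
For $0\leq i<2^k$ with binary digits $i_j$, the number
\[
2^iE_0=\gamma(2)\prod_{j<k}2^{i_j2^j}e_j
\]
is the value of an $O(k)$-small polynomial at these $O(k)$ elements of $\gamma(\Q)$.
Each integer of absolute value at most $2^{8p}$ is, up to sign, a sum of at most $2^k$ of the numbers $2^i$.
This proves Step~1.
Let $E_1$ be the absolute value of the numerator of $E_0$.

{\em Step 2: representation modulo $E_1$.}
Write $E_1=p^KE_2$ with $p\nmid E_2$.
Choose a moderate integer $E$ with $D_pE_2\mid E$ and $E\equiv c\pmod p$.
Then $(E-c)/p\in D_p\Z$, and we apply Lemma~\ref{lem:congruence} to this number and $M=E_1$.

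Next choose $l=O(\log p)$ with $2^{2^l}\geq p^K$.
By Lemma~\ref{lem:isometry} and the Chinese remainder theorem, there are multiples $y_0,\dots,y_l\in[0,pE_1]$ of $pE_2$ with
\[
\gamma(y_0)\equiv E,\qquad\gamma(y_j)\equiv2^{2^{j-1}}\quad(1\leq j\leq l)\qquad\pmod{p^K}.
\]
By the same lemma, all $\gamma(y_j)$ are divisible by $E_2$ in $\Z_\ell$, for each $\ell\mid E_2$.
Given $r\in\Z$, the binary expansion of its residue modulo $p^K$ gives a multilinear polynomial $P_r$, with coefficients in $\{0,1\}$, such that $P_r(\gamma(y_1),\dots,\gamma(y_l))\equiv r\pmod{p^K}$.
Then $\gamma(y_0)P_r(\gamma(y_1),\dots,\gamma(y_l))\equiv Er$ modulo $E_1\Z_\ell$, for each $\ell\mid E_1$.

Let $\zeta$ be the tuple of all the values of $\gamma$ used in this step.
It has $s=O(\log p)$ entries, all moderate.
Let $M'$ be the product of their denominators.
Each number in \eqref{eq:targets} now has the form $G(\zeta)+\rho$, where $G$ is multilinear and $O(\log p)$-small, and $v_\ell(\rho)\geq v_\ell(E_1)$ for all $\ell\mid E_1$.
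Since $M'\rho$ is an integer, it follows that
\begin{equation}\label{eq:remainder}
\rho\in(E_1/M')\Z\qquad\text{and}\qquad|\rho|\leq L,
\end{equation}
where $L$ is a moderate integer which does not depend on the number chosen in \eqref{eq:targets}.

{\em Step 3: the remainders.}
For $j\geq1$ put $q_j=2^{2^j}$, and let $\eta_j$ be given by Lemma~\ref{lem:large} for $q=q_j$.
Starting with the tuple of Step~1, we use Lemma~\ref{lem:extend} to append four copies of $\eta_1$, then four copies of $\eta_2$, and so on up to $\eta_J$.
Denote by $(E',R)$ the pair covered at any given moment.
Initially $R=q_1^{4p}$.
If $R\geq q_j^{4p}$, then the lemma applies to $\eta_j$, and each copy multiplies $R$ by at least $q_j^p$.
So after four copies $R\geq q_{j+1}^{4p}$, and the process can continue.

Then we append the $s$ entries of $\zeta$.
Each of them multiplies $R$ by at least $1/2$.
So Lemma~\ref{lem:extend} applies to all of them provided that $H(\zeta_i)\leq2^{-s}q_{J+1}^{4p}$ for all $i$.

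Appending $\eta$ multiplies $|E'|R$ by $\max(1,|\eta|)/2$.
At the end we therefore have
\[
|E'|R\;\geq\;2^{-4J-s}|E_0|\,\eta_J\;\geq\;2^{2^J-4J-s-p-1}p^{-2}|E_0|.
\]
As $E_0$, $L$ and the $\zeta_i$ are moderate, there is $J=O(\log p)$ for which the proviso holds and $|E'|R\geq L$.
The final $E'$ is $E_0$ divided by a multiple of $M'$, so $E'\Z\supseteq(E_1/M')\Z$.
Hence every $\rho$ as in \eqref{eq:remainder} is the value of an $O(\log p)$-small polynomial at the final tuple $\xi$.
Since $\xi$ contains $\zeta$, the same is true of the numbers \eqref{eq:targets}.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-Pythagoras number of number fields}\label{sec:main}

In this section, {\bf small} means $O(\log p)$-small.
Given a bounded number of small polynomials, their sum in disjoint sets of variables is again small.
As $\gamma(0)=0$, this sum takes on $\gamma(F)$ every value taken by one of the summands.

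\begin{lemma}\label{lem:reduce}
Let $c\in D_p\Z$ with $p\nmid c$ and $|c|\leq(p+1)D_p$.
Let finitely many Kochen fractions $(P_i,Q_i)$ of size $O(\log p)$ be given.
There are an integer $E\neq0$, a tuple $\xi$ of elements of $\gamma(\Q)$, and small polynomials $P_i^*,Q_i^*$ such that
\[
EP_i(X)=P_i^*(X,\xi)\qquad\text{and}\qquad EQ_i(X)=c+pQ_i^*(X,\xi).
\]
\end{lemma}
\begin{proof}
The number $c$ and the coefficients of $P_i$ and $(Q_i-1)/p$ have absolute value at most $\exp(p^{O(1)})$.
Take $E$ and $\xi$ from Proposition~\ref{prp:integers}; then $E\neq0$ as $p\nmid c$.
Every coefficient of $EP_i$ and of $E(Q_i-1)/p$ is the value at $\xi$ of a small polynomial, and so is $(E-c)/p$.
Substitute these polynomials for the coefficients in $EP_i$ and in
\[
\frac{EQ_i-c}{p}=\frac{E-c}{p}+E\,\frac{Q_i-1}{p}.
\]
The results are small, since $P_i$ and $Q_i$ have $2^{O(\log p)}$ monomials.
\end{proof}

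Let $(P,Q)$ be the Kochen fraction of Theorem~\ref{thm:fraction}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Apply Lemma~\ref{lem:reduce} to $(P,Q)$ and $c=D_p$, and let $G$ be the sum of $P^*$ and $Q^*$ in disjoint variables.
Then every element of $R_p(F)$ has the required form.
The other inclusion holds because $\gamma(F)\subseteq R_p(F)$ and $p\nmid D_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prp:lower}.
For the upper bound, let $(a,b)$ attain the minimum in the definition of $h_p$, and put $c=b+pa$.
By \eqref{eq:hp}, $c$ satisfies the hypothesis of Lemma~\ref{lem:reduce}.
We apply that lemma to the two Kochen fractions
\[
\big(0,\ (Q(X)+pP(X))Q(X')\big)\qquad\text{and}\qquad\big(Q(X)P(X'),\ Q(X)Q(X')\big),
\]
which we number $0$ and $1$.
Let $G$ be the sum, in disjoint variables, of the four polynomials $Y$, $Y-P_1^*$, $Q_0^*$ and $Q_1^*$, where $Y$ is a new variable.
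Put $g=(a+G)/b$.
Then $g$ has coefficients in $\Z_{(p)}$, it has $O(\log p)$ variables and degree $O(\log p)$, and its height is at most $\max\{h_p,O(\log p)\}$.
Moreover $R_{g,p}(F)$ consists of the quotients $(a+\iota)/(c+p\iota')$, where $\iota$ and $\iota'$ are values of $G$ on $\gamma(F)$.

Let $F$ be a number field and $r\in R_p(F)$.
The element $0$ lies in $R_{X_1,p}(F)$, so assume $r\neq0$.
It suffices to show that $r$ is a root of a monic quadratic polynomial whose other coefficients lie in $R_{g,p}(F)$.

By Lemma~\ref{lem:isometry} and weak approximation, there are non-zero $\alpha_0,\alpha_1\in a+\gamma(F)$ which are arbitrarily close to $r$ and to $-1$, respectively, at all primes $\mfP$ with $F_\mfP=\Q_p$.
We choose them so that $\omega:=-\alpha_0/(\alpha_1r)$ lies in $1+pR_p(F)$.
By Theorem~\ref{thm:fraction} we can write $(\omega-1)/p=P(\eta)/Q(\eta)$ and $r=P(\eta')/Q(\eta')$.
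Put
\[
q_1=Q(\eta)Q(\eta'),\qquad q_0=(Q(\eta)+pP(\eta))Q(\eta')=\omega q_1.
\]
These are non-zero, and $q_1r=Q(\eta)P(\eta')$.
By the choice of $G$, both
\[
\rho_0=\frac{\alpha_0}{Eq_0}\qquad\text{and}\qquad\rho_1=\frac{\alpha_1-Eq_1r}{Eq_1}
\]
lie in $R_{g,p}(F)$.
Finally,
\[
r^2+\rho_1r+\rho_0=\frac{\alpha_1r}{Eq_1}+\frac{\alpha_0}{Eq_0}=\frac{\alpha_1r\omega+\alpha_0}{Eq_0}=0.
\]
This proves the upper bound.
The last assertion of the theorem follows from \eqref{eq:hp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The standard results on primes used here can be found in \cite[Chapters 6, 17 and 18]{IK04}.

(i) We have $\log D_p\leq d(p-1)\log p$, where $d$ is the divisor function, and $\log d(n)=O(\log n/\log\log n)$.

(ii) By \cite[Proposition 10]{APR83} there is $c>0$ such that, for all large $x$, some positive integer $n<x^2$ is divisible by $\ell-1$ for more than $\exp(c\log x/\log\log x)$ primes $\ell$.
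By Linnik's theorem there is a prime $p\equiv1\pmod n$ with $p\leq x^{O(1)}$.
All but at most one of those $\ell$ divide $D_p$.
So $p\to\infty$ as $x\to\infty$, and \eqref{eq:hp} gives $h_p\geq\exp(c_1\log p/\log\log p)$ for large $x$.
This eventually exceeds $C\log p$, and then Theorem~\ref{thm:main} gives the equalities.

(iii) Let $\Sigma(x)=\sum_{p\leq x}\log D_p$.
Since $\sum_{p\leq x}\log(p+1)\sim x$, it suffices to show that $1.2x\leq\Sigma(x)=O(x)$ for large $x$.
The Bombieri--Vinogradov theorem gives
\[
\Sigma(x)\geq\frac{x}{\log x}\sum_{\ell\leq x^{0.49}}\frac{\log\ell}{\varphi(\ell-1)}-o(x).
\]
The ratio $(\ell-1)/\varphi(\ell-1)$ is at least $2$ for odd $\ell$, and at least $3$ for $\ell\equiv1\pmod3$.
By Mertens' estimate in progressions, the sum is at least $(2.5\cdot0.49-o(1))\log x$, which gives the lower bound.

For the upper bound, the primes $\ell\leq\sqrt x$ contribute $O(x)$, by the Brun--Titchmarsh inequality and the standard estimate $\sum_{\ell\leq y}\log\ell/\varphi(\ell-1)=O(\log y)$.
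If $\ell>\sqrt x$ divides $D_p$, then $p=k(\ell-1)+1$ with $2\leq k\leq2\sqrt x$.
For each $k$, the upper bound sieve for two linear forms shows that the number of such $\ell$ is
\[
O\bigg(\frac{k(k-1)}{\varphi(k(k-1))}\cdot\frac{x}{k\log^2x}\bigg).
\]
The sum of these bounds over $k$ is $O(x/\log x)$, and each pair $(k,\ell)$ contributes at most $\log x$ to $\Sigma(x)$.
\end{proof}

\begin{remark}
The upper bound in Theorem~\ref{thm:main}, and Theorem~\ref{thm:formula}, hold for every algebraic extension $F$ of $\Q$.
Indeed, an element of $R_p(F)$ has the form $\alpha/(1+p\beta)$ with $\alpha,\beta\in\Z_{(p)}[\gamma(F)]$ by \cite[\S6]{PR84}, so it lies in $R_p(F_0)$ for some number field $F_0\subseteq F$.
\end{remark}

\begin{remark}\label{rem:height}
For the height of a polynomial, \cite{ADF} refers to the logarithmic height of \cite[Definition 1.6.1]{BG}, and uses that there are only finitely many polynomials of bounded degree and height in a given number of variables.
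For this reason we have treated the vector of coefficients as an affine point.
The proofs also cover other conventions.
With the multiplicative height they give $e^{h_p}\leq\pi_p(\Q)\leq N_p\leq\max\{e^{h_p},p^C\}$.
With the projective logarithmic height, the polynomial $G/D_p$ from Theorem~\ref{thm:formula} gives $N_p=O(\log p)$.
\end{remark}

By Corollary~\ref{cor:growth}(iii), the term $\log p$ in Theorem~\ref{thm:main} has the same order as the average of $N_p$.
For individual primes with small $D_p$ we do not know whether it is needed, nor even whether $N_p\to\infty$.
A positive answer to the following would show that $N_p$ always has the order of magnitude of $\log(pD_p)$.

\begin{question}\label{q:lower}
Is there $c>0$ such that $N_p\geq c\log p$ for all $p$?
\end{question}

\end{document}
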